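\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathcal G}
\newcommand{\Lo}{\mathcal L}
\newcommand{\A}{\mathcal A}
\newcommand{\one}{\mathbf 1}

\newtheorem{Th}{Theorem}
\newtheorem{Def}{Definition}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\newtheorem{Lemme}{Lemma}

\title[Random Fibonacci sequences with an arbitrary coefficient]{Growth of the expected value of a random Fibonacci sequence with an arbitrary coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}{\bf Abstract}\end{center}

Let $g_{n+1}=|\lambda g_n\pm g_{n-1}|$, where the signs are independent and equal to $+$ with probability $p$. Janvresse, Rittaud and de la Rue described the growth of $\E(g_n)$ for $\lambda\ge2$ and for $\lambda=2\cos(\pi/k)$. We remove the restriction on $\lambda$: either $\E(g_n)\sim C\G^n$, with a rate $\G>1$ independent of the initial values, or $\E(g_n)$ grows at most polynomially. The first case holds above an explicit value of $p$, which is asymptotically optimal as $\lambda\to2$. For all small $\lambda$, and for most $\lambda$ close to $2$, we prove that there is a single critical probability; in general it differs from the value $(2-\lambda)/4$ found for $\lambda=2\cos(\pi/k)$. For these special coefficients we obtain the exact order of $\E(g_n)$ at the critical probability, and show that it is bounded for almost all initial values.

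\section{Introduction}

Fix $\lambda>0$ and $p\in(0,1)$, and set $q:=1-p$. A \emph{$(p,\lambda)$-random Fibonacci sequence} starts from $g_1=a$, $g_2=b$ and obeys $g_{n+1}=|\lambda g_n\pm g_{n-1}|$, the signs being independent and equal to $+$ with probability $p$. We study its expected value $m_n=m_n(a,b):=\E(g_n)$.

For $\lambda=1$ and $p=1/2$, the almost-sure growth rate was computed by Viswanath~\cite{V}, and the growth of $m_n$ was studied by Rittaud~\cite{R}. Janvresse, Rittaud and de la Rue then dealt with biased coins, for $\lambda\ge2$ and for $\lambda=\lambda_k:=2\cos(\pi/k)$, $k\ge3$. Their results on almost-sure growth are in \cite{JRR08,JRR10}. The main theorem of \cite{JRR09} concerns $m_n$ for $\lambda=\lambda_k$. It says that $m_{n+1}/m_n$ tends to an explicit limit larger than $1$ if $p>(2-\lambda_k)/4$, that $m_n=O(n)$ if $p=(2-\lambda_k)/4$, and that $m_n$ is bounded for smaller $p$. The proof rests on a cancellation rule which is special to $\lambda_k$. For the other values of $\lambda<2$, the existence of a growth rate appears in \cite{JRR09} as a hypothesis.

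When $p=1/2$, the sequence $(g_n)$ has the law of the absolute value of a linear recurrence, and the asymptotic form of $m_n$ follows for every $\lambda$ from the spectral theory of products of i.i.d.\ matrices of Guivarc'h and Le Page~\cite[Theorem A]{GL}. When $p\neq1/2$, the law of the matrix applied at each step depends on the current position, and this theory does not apply.

\medskip
In this paper we consider all $\lambda<2$ and all $p$. As in \cite{GL}, we use an averaging operator on homogeneous functions and the theorem of Ionescu Tulcea and Marinescu~\cite{ITM}. What replaces linearity is that taking an absolute value never increases the area spanned by two vectors. We also borrow from \cite{JRR09} the interpretation of a minus sign as a rotation, possibly followed by a decrease of the radius. Our expansion for small $\lambda$ is in the spirit of the one carried out by Sire and Krapivsky~\cite{SK} for the almost-sure growth rate at $p=1/2$.

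\section{Results}

From now on $0<\lambda<2$, and $(a,b)$ ranges over $V:=[0,\infty)^2\setminus\{0\}$. We write
\[
\lambda=2\cos\theta\quad(0<\theta<\pi/2),\qquad \delta:=\operatorname{dist}(\pi/\theta,\mathbb Z),
\]
so that $\delta=0$ exactly when $\lambda$ is one of the $\lambda_k$. We denote by $(\ell_n)$ the sequence with first terms $a,b$ in which all signs are $-$. Finally we set
\[
\G=\G(\lambda,p):=\lim_{n\to\infty}\Bigl(\max_{a+b=1}m_n(a,b)\Bigr)^{1/n};
\]
the limit exists, as we shall see in Section~\ref{Sec:op}.

\begin{Th}\label{T1}
Let $0<\lambda<2$ and $0<p<1$.
\begin{itemize}
\item If $\G>1$, there are $\tau<1$ and a positive continuous function $C(a,b)$ such that, uniformly on $V$,
\[
m_n(a,b)=C(a,b)\,\G^n\,\bigl(1+O(\tau^n)\bigr).
\]
In particular $m_{n+1}/m_n\to\G$ for all initial values.
\item If $\G=1$, then $m_n$ grows at most polynomially.
\item If $\G<1$, then $m_n$ tends to $0$ exponentially fast.
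\end{itemize}
\end{Th}

The rate can be computed to any accuracy. For every $n\ge3$ we have
\begin{equation}\label{CW}
\min_V\frac{m_{n+1}}{m_n}\le\G\le\max_V\frac{m_{n+1}}{m_n}.
\end{equation}
Each bound is a finite computation, because $m_n$ is piecewise linear, and both converge exponentially fast when $\G>1$. The next theorem locates the regimes.

\begin{Th}\label{T2}
We have $\G>1$ as soon as
\[
p\ge\min\Bigl\{\frac12,\ \frac{2-\lambda}{2},\ \frac{2-\lambda}{4}\bigl(1+4\sqrt{2-\lambda}\bigr)\Bigr\}.
\]
If $\lambda$ is not one of the $\lambda_k$, then $\G<1$ for all small enough $p$. If $\lambda=\lambda_k$, then $\G\ge1$ for all $p$.
\end{Th}

By \cite{JRR09}, the constant $1/4$ in the third bound cannot be lowered.

\begin{Def}
There is a \emph{sharp transition at $p_c(\lambda)$} if $\G<1$ for $p<p_c(\lambda)$, if $\G>1$ for $p>p_c(\lambda)$, and if for $p=p_c(\lambda)$ the sequence $m_n$ converges exponentially fast to a positive limit for all initial values.
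\end{Def}

\begin{Th}\label{T3}
{\rm(i)} For all small enough $\lambda$ there is a sharp transition, and
\[
p_c(\lambda)=\tfrac12-\gamma_*\lambda+o(\lambda).
\]
Here $\gamma_*$ is the only $\gamma>0$ for which the solution of
\begin{equation}\label{ric}
y'+y^2=4\gamma\,\frac{(1-t^2)y+t}{1+t^4},\qquad y(0)=0,
\end{equation}
satisfies $y(1)=1/2$. We have $\gamma_*>1/4$, hence $p_c(\lambda)<(2-\lambda)/4$ for small $\lambda$.

{\rm(ii)} There is a sharp transition whenever $\delta>60\,\theta\log(3/\theta)$, a condition which defines a set of density $1$ at $\lambda=2$. If $\lambda\to2$ and $\delta$ stays away from $0$, then
\[
p_c(\lambda)\sim\Bigl(\sum_{n\ge1}\ell_n\Bigr)^{-1},\qquad\text{where }(\ell_1,\ell_2)=(1,1+\lambda).
\]
For $\lambda=2\cos\frac{\pi}{k+1/2}$ and $k\to\infty$, this gives $p_c(\lambda)\sim(2-\lambda)/8$.
\end{Th}

We also complete the theorem of \cite{JRR09} at its critical point. The boundedness in the next statement was conjectured in \cite[Section 8.1]{JRR09}.

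\begin{Th}\label{T4}
Let $\lambda=\lambda_k$ and $p=(2-\lambda_k)/4$. There is $\kappa_k>0$ such that, for all $(a,b)\in V$ and $n\ge4$,
\[
\kappa_k(\ell_1+\dots+\ell_n)\le m_n\le2(\ell_1+\dots+\ell_n).
\]
For Lebesgue-almost every $(a,b)$, the sequence $m_n$ stays between two positive constants.
\end{Th}

We now turn to the dependence on the parameters. It is far from monotonic when $p$ is small.

\begin{Cor}\label{C1}
There is $\kappa>0$ with the following property. For small $p$, as $\lambda$ increases from $1$ to $2$, the behaviour of $m_n$ switches at least $\kappa/\sqrt p$ times between boundedness and exponential growth.
\end{Cor}

\begin{Cor}\label{C2}
The set $\{(\lambda,p):\G>1\}$ is open. On this set $\G$ is continuous, and real-analytic in $p$. For $p\ge1/2$, $\G$ is nondecreasing in $\lambda$ and in $p$.
\end{Cor}

For $\lambda\ge2$ the growth rate is $\alpha:=\frac12\bigl(\lambda+\sqrt{\lambda^2+4(2p-1)}\bigr)$, by \cite[Theorem 2]{JRR09}. Our last statement makes the non-analyticity proved in \cite{JRR09} unconditional and quantitative. We write $\asymp$ when a ratio stays between two positive constants.

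\begin{Cor}\label{C3}
Fix $p$. As $\lambda\uparrow2$, we have $\G-\alpha\asymp(q/\alpha)^{\pi/\theta}$. Thus the growth rate agrees with $\alpha$ to all orders at $\lambda=2$, but is not analytic there.
\end{Cor}

Sections~\ref{Sec:maps} and~\ref{Sec:op} set up the tools. The four theorems are proved in Sections~\ref{Sec:T1} to~\ref{Sec:T4}, and the corollaries in Section~\ref{Sec:cor}. Section~\ref{Sec:open} lists what we have not been able to prove. The letters $C$ and $\kappa$ stand for positive constants which may change from line to line.

\section{Two maps of the quadrant}\label{Sec:maps}

The vector $v_n:=(g_{n+1},g_{n+2})$ is obtained from $v_{n-1}$ by applying one of the maps
\[
T_\pm(a,b):=(b,|\lambda b\pm a|).
\]
For a word $w$ in the signs, $T_w$ is the corresponding composition. We use the Euclidean structure given by
\[
\|(a,b)\|^2:=a^2-\lambda ab+b^2 .
\]
Its unit vectors are $u(\phi):=(\sin\phi,\sin(\phi+\theta))/\sin\theta$, and we call $\phi$ the \emph{phase}. The vectors of $V$ are those with phase in $I:=[0,\pi-\theta]$. We identify $I$ with the set of unit vectors of $V$, and write $\bar T_wx:=T_wx/\|T_wx\|$. Since $u(\phi)\wedge u(\phi')=\sin(\phi-\phi')/\sin\theta$, the formula $d(x,y):=\sin\theta\,|x\wedge y|$ defines a distance on $I$, equivalent to the usual one. The swap $S(a,b):=(b,a)$ is an isometry which changes $\phi$ into $\pi-\theta-\phi$.

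The linear map $L(a,b):=(b,\lambda b-a)$ adds $\theta$ to the phase. It coincides with $T_-$ unless $\psi(a,b):=(a-\lambda b)_+$ is positive, in which case we say that the step is a \emph{fold}. Folds occur at the phases $\pi-2\theta+t\theta$ with $0<t\le1$, and then
\begin{equation}\label{fold}
T_-v=\frac{\|v\|}{\sin\theta}\bigl(\sin((1-t)\theta),\ \sin(t\theta)\bigr).
\end{equation}
We call $t$ the \emph{parameter} of the fold. With $K:=\lfloor\pi/\theta\rfloor$, any $K$ consecutive minus steps contain a fold. Since $T_+(a,b)=a\,u(0)+b\,u(\theta)$, we have
\begin{equation}\label{arch}
T_-^jT_+(a,b)=a\,u(j\theta)+b\,u((j+1)\theta)\qquad(0\le j\le K-2).
\end{equation}

\begin{Lemme}\label{L1}
For $v=(a,b)$ and $v'$ in $V$,
\[
\|T_+v\|^2=\|v\|^2+2\lambda ab,\qquad \|T_-v\|^2=\|v\|^2-2\lambda b\,\psi(v),
\]
and $|T_\pm v\wedge T_\pm v'|\le|v\wedge v'|$. Consequently, for $x,y\in I$ and any word $w$,
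\begin{equation}\label{contr}
d(\bar T_wx,\bar T_wy)\le\frac{d(x,y)}{\|T_wx\|\,\|T_wy\|}.
\end{equation}
\end{Lemme}

\begin{proof}
The identities follow by expanding. The maps $(a,b)\mapsto(b,\lambda b\pm a)$ have determinant $\mp1$, and $\bigl|b|c'|-b'|c|\bigr|\le|bc'-b'c|$ whenever $b,b'\ge0$.
\end{proof}

In particular $T_-$ does not increase the norm, and
\[
\tfrac12(a+b)\le\|T_+v\|\le a+b,\qquad \|T_+v\|\le\cot(\theta/2)\,\|v\|.
\]

\begin{Lemme}\label{L2}
Let $\omega:=1-\lambda\delta/6$. Among any three successive folds of a $T_-$-orbit, one multiplies the norm by at most $\omega$. Hence $\|T_-^{3K}v\|\le\omega\|v\|$.
\end{Lemme}

\begin{proof}
We may assume $\delta>0$. Put $\eta:=\delta/5\le1/10$. By \eqref{fold}, Lemma~\ref{L1} and the inequality $\sin(t\theta)\ge t\sin\theta$, a fold of parameter $t$ multiplies the norm by at most $1-\lambda t(1-t)$. This is at most $\omega$ if $t\in[\eta,1-\eta]$.

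Suppose $t>1-\eta$, and let $(x,y)$ be the image. Then $x/y\le\frac{\pi\eta}{2(1-\eta)}\le\frac74\eta$, so its phase satisfies
\[
\phi\le\tan\phi=\frac{x\sin\theta}{y-x\cos\theta}\le3\eta\theta .
\]
The parameter of the next fold is congruent to $(\phi-\pi)/\theta$ modulo $1$. It is therefore at distance at least $\delta-3\eta>\eta$ from $\mathbb Z$.

Suppose $t<\eta$. By symmetry, the image has phase at least $\pi-\theta-3\eta\theta$, so the next step is a fold of parameter at least $1-3\eta>\eta$. Thus one of any three successive parameters lies in $[\eta,1-\eta]$.
\end{proof}

\begin{Lemme}\label{L3}
The only nonempty closed subset of $I$ which is mapped into itself by both $\bar T_+$ and $\bar T_-$ is $I$.
\end{Lemme}

\begin{proof}
Let $Z$ be such a set and let $J(a,b):=(a,-b)$. Let $\tilde Z$ be the set of lines spanned by $x$ or $Jx$, for $x\in Z$. We parametrize lines by their phase modulo $\pi$. For $x\in V$ we have $Lx\in\{T_-x,JT_-x\}$ and $LJx=-T_+x$, so $L\tilde Z\subset\tilde Z$. As $L$ is a rotation and $\tilde Z$ is compact, equality holds. Hence $\tilde Z$ is invariant under the group generated by $L$ and $J$. This group contains $LJL^{-1}J:(a,b)\mapsto-(a,b+2\lambda a)$, whose iterates send every line towards the line of $(0,1)$. So $\tilde Z$ contains the phases $0$ and $-\theta$.

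If $Z\neq I$, take a longest component of the complement of $\tilde Z$. After applying a power of $L$, we may assume that it meets $[-\theta,0]$, and then it lies in $(-\theta,0)$. On this interval $ab<0$, so the action of $J$ on phases has a derivative of modulus $\|v\|^2/\|Jv\|^2>1$. The image of the component by $J$ is a longer component, which is absurd.
\end{proof}

\section{The averaging operator}\label{Sec:op}

Let $0\le s\le1$. We identify the continuous functions on $V$ which are homogeneous of degree $s$ with $C(I)$, and we let
\[
\Lo_sf:=p\,f\circ T_++q\,f\circ T_-
\]
act on them. The constant $\one\in C(I)$ corresponds to $\|v\|^s$, so $\Lo_s^n\one(x)=\E\|v_n\|^s$ when $v_0=x$. The spectral radius of $\Lo_s$ is
\[
\rho_s=\lim_n\|\Lo_s^n\one\|_\infty^{1/n}=\inf_n\|\Lo_s^n\one\|_\infty^{1/n},
\]
and $\rho_0=1$. We write $\Lo:=\Lo_1$, and we use $a,b$ also for the coordinate functions. Then $m_{n+1}=\Lo^na$, and
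\begin{equation}\label{mn}
m_{n+1}+m_{n+2}=\Lo^n(a+b),\qquad m_{n+3}\ge p(\lambda m_{n+2}+m_{n+1}).
\end{equation}
Hence the limit defining $\G$ exists and equals $\rho_1$. Since $\Lo$ is a positive operator,
\begin{equation}\label{comp}
\min_I\frac{\Lo f}{f}\le\G\le\max_I\frac{\Lo f}{f}\qquad\text{for every positive }f\in C(I).
\end{equation}
Taking $f=m_n$ gives \eqref{CW}.

\begin{Lemme}\label{L4}
There is a probability measure $\nu_s$ on $I$, with full support, such that $\nu_s(\Lo_sf)=\rho_s\nu_s(f)$ for all $f$. If $\delta>0$, there is $A$ such that $\nu:=\nu_1$ gives mass at least $\kappa\varepsilon^A$ to every ball of radius $\varepsilon\le1$.
\end{Lemme}

\begin{proof}
The existence is the classical Krein--Rutman argument. For $0<z<1/\rho_s$, let $F_z:=\sum_nz^n\Lo_s^n\one$, and let $M_z=F_z(x_z)$ be its maximum. From $z\Lo_sF_z=F_z-\one\le(1-1/M_z)F_z$ we get $z\rho_s\le1-1/M_z$. So $M_z\to\infty$ as $z\uparrow1/\rho_s$, and any weak limit of the measures $f\mapsto M_z^{-1}\sum_nz^n\Lo_s^nf(x_z)$ is an eigenmeasure. Its support is closed and invariant, hence equal to $I$ by Lemma~\ref{L3}.

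Now let $\delta>0$. Every $v\in V$ is the image of $ST_-Sv$ by $T_+$ or by $T_-$. By Lemma~\ref{L2} there is thus an integer $N$ with the following property: for each $y\in I$ there are $y'\in I$ and a word $w$ of length $N$ with $\bar T_wy'=y$ and $\|T_wy'\|\ge4$. By uniform continuity, $\|T_wx\|\ge1$ on a ball $B(y',\varepsilon_0)$, where $\varepsilon_0$ does not depend on $y$. For $\varepsilon\le\varepsilon_0$, \eqref{contr} shows that $\bar T_w$ maps $B(y',\varepsilon)$ into $B(y,\varepsilon/4)$. Therefore
\[
\G^N\nu\bigl(B(y,\varepsilon/4)\bigr)\ge(pq)^N\nu\bigl(B(y',\varepsilon)\bigr).
\]
Since $\inf_y\nu(B(y,\varepsilon_0))>0$, the bound follows by iteration.
\end{proof}

For $0\le s<1$, let $\beta:=(1-s)/2$ and let $[f]$ be the $\beta$-H\"older seminorm on $(I,d)$.

\begin{Lemme}\label{L5}
For each $n$ there is $C_n$ such that $[\Lo^nf]\le\|\Lo_s^n\one\|_\infty\,[f]+C_n\|f\|_\infty$.
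\end{Lemme}

\begin{proof}
Fix $x,y\in I$ and a word $w$ of length $n$, and let $\mu:=\min(\|T_wx\|,\|T_wy\|)$. The function $x\mapsto\|T_wx\|$ is Lipschitz, so
\[
|f(T_wx)-f(T_wy)|\le\mu\,[f]\,d(\bar T_wx,\bar T_wy)^\beta+C_n\|f\|_\infty d(x,y)^\beta .
\]
By \eqref{contr}, the first term is at most $\mu^{1-2\beta}[f]\,d(x,y)^\beta\le\|T_wx\|^s[f]\,d(x,y)^\beta$. It remains to average over $w$.
\end{proof}

We recall the theorem of Ionescu Tulcea and Marinescu (\cite{ITM}, see also \cite{HH}). Let $P$ be a bounded operator on the H\"older space $C^\beta(I)$, whose powers are uniformly bounded for the supremum norm. Assume that
\begin{equation}\label{DF}
[P^Nf]\le\vartheta[f]+C\|f\|_\infty
\end{equation}
for some $N$ and some $\vartheta<1$. Then $P^n=\sum_\zeta\zeta^n\Pi_\zeta+O(\tau^n)$ on $C^\beta(I)$, with $\tau<1$. The sum is over finitely many eigenvalues of modulus $1$, and $\Pi_\zeta$ is a finite rank projection onto the corresponding eigenspace.

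\begin{Prop}\label{P1}
Assume that $\rho_s<\G$ for some $s\in[0,1)$. Then there are a positive function $e\in C^\beta(I)$ and $\tau<1$ such that $\Lo e=\G e$ and, as operators on $C^\beta(I)$,
\[
\G^{-n}\Lo^n=\nu(\cdot)\,e+O(\tau^n).
\]
\end{Prop}

\begin{proof}
Let $P:=\Lo/\G$. Lemma~\ref{L5} gives \eqref{DF} for large $N$. Put $f_j:=P^{jN}\one$, so that $\nu(f_j)=1$ and $[f_j]\le C\max_{i<j}\|f_i\|_\infty$. If $\|f_j\|_\infty\ge\max_{i<j}\|f_i\|_\infty$, then $f_j\ge\|f_j\|_\infty/2$ on a ball whose radius does not depend on $j$. As $\nu$ has full support, this bounds $\|f_j\|_\infty$. So the powers of $P$ are uniformly bounded, and the theorem applies.

The Ces\`aro means of $P^n\one$ converge to a function $e\ge0$ with $Pe=e$ and $\nu(e)=1$. Its zero set is closed and invariant, hence empty by Lemma~\ref{L3}.

Let $Pf=\zeta f$ with $|\zeta|=1$ and $f\ne0$, and set $h:=f/e$. For each $x\in I$, the number $\zeta h(x)$ is a convex combination of $h(\bar T_+x)$ and $h(\bar T_-x)$ with positive weights. So $h(\bar T_\pm x)=\zeta h(x)$ wherever $|h|$ is maximal. The set of such points is closed and invariant, hence equal to $I$. At a fixed point of $\bar T_+$ we read $\zeta=1$. The level sets of $h$ are then closed and invariant, so $h$ is constant. Thus there is a single projection, with range $\mathbb Ce$, and integrating against $\nu$ identifies it.
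\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{Sec:T1}

If $\G>1=\rho_0$, we apply Proposition~\ref{P1} with $s=0$ to the function $a$. This gives the first assertion, with $C(a,b)=\nu(a)\,e(a,b)/\G$. The third assertion follows from the definition of $\G$.

Assume $\G=1$ and $\delta>0$, and put $f_n:=\Lo^n\one$. Lemma~\ref{L5}, used with $s=0$ and one step at a time, gives $[f_n]\le Cn\max_{i<n}\|f_i\|_\infty$ for the exponent $1/2$. If $\|f_n\|_\infty\ge\max_{i<n}\|f_i\|_\infty$, then $f_n\ge\|f_n\|_\infty/2$ on a ball of radius $\kappa n^{-2}$. Since $\nu(f_n)=1$, Lemma~\ref{L4} yields $\|f_n\|_\infty\le Cn^{2A}$. This bound then holds for all $n\ge1$.

Finally, if $\G=1$ and $\lambda=\lambda_k$, the theorem of \cite{JRR09} recalled in the introduction shows that $p\le(2-\lambda_k)/4$ and that $m_n=O(n)$. \qed

\medskip
We note for later use that the sets $\{\G<1\}$ and $\{\G>1\}$ are open in the $(\lambda,p)$-plane. For the first, this is because $\G$ is an infimum of continuous functions. For the second, apply \eqref{comp} at nearby parameters, with $f$ equal to the fixed homogeneous function $e$. This also proves that $\G$ is continuous on $\{\G>1\}$.

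\section{Proof of Theorem~\ref{T2}}\label{Sec:T2}

We have $\Lo a=b$ and $\Lo b=\lambda b+(2p-1)a+2q\psi$. Integrating against $\nu$, we get
\begin{equation}\label{quad}
\nu(b)=\G\nu(a),\qquad \G^2-\lambda\G-(2p-1)=2q\,\frac{\nu(\psi)}{\nu(a)}>0 .
\end{equation}
Iterating the relation $\G\nu(f)=p\,\nu(f\circ T_+)+q\,\nu(f\circ T_-)$ gives, for $f\ge0$,
\begin{equation}\label{ren}
\nu(f)\ge\frac p\G\sum_{j\ge0}\Bigl(\frac q\G\Bigr)^j\nu\bigl(f\circ T_-^j\circ T_+\bigr).
\end{equation}
Equality holds if $\G>q$, because $T_-$ does not increase the norm.

\smallskip
\textbf{Case 1:} $p\ge1/2$. Let $r(a,b):=\sqrt{a^2+b^2}$. By convexity,
\[
\Lo r\ge\tfrac12r(b,a+\lambda b)+\tfrac12r(b,a-\lambda b)\ge r,
\]
and the last inequality is strict when $b>0$. Integrating against $\nu$ gives $\G>1$.

\smallskip
\textbf{Case 2:} $p\ge(2-\lambda)/2$. The polynomial $X^2-\lambda X-(2p-1)$ has real roots $\alpha'\le1\le\alpha$. The function $h:=b-\alpha'a$ satisfies $\Lo h=\alpha h+2q\psi\ge\alpha h$. Hence $\Lo^nh(0,1)\ge\alpha^n$, and $\G\ge\alpha$. By \eqref{quad}, $\G>\alpha\ge1$.

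\smallskip
\textbf{Case 3:} $p\ge\frac{t^2}4(1+4t)$, where $t:=\sqrt{2-\lambda}=2\sin(\theta/2)$. Assume that $\G\le1$. By Case 2 we have $p<t^2/2$, so $t<1/4$. Put $s_j:=\sin(j\theta)/\sin\theta$. By \eqref{arch}, the first coordinate of $T_-^jT_+(a,b)$ is $s_ja+s_{j+1}b$ for $0\le j\le K-1$. Moreover,
\begin{equation}\label{sum}
\sum_{j=0}^{N-1}(s_j+s_{j+1})=\frac{\sin^2(N\theta/2)}{\sin^2(\theta/2)} .
\end{equation}
For $N=K$ this is at least $\cot^2(\theta/2)=(4-t^2)/t^2$. So \eqref{ren} with $f=a$ gives $1\ge pq^K(4-t^2)/t^2$. Since $q^K\ge1-Kp\ge1-\pi t/2$, we obtain
\[
1\ge(1+4t)\Bigl(1-\frac{\pi t}2\Bigr)\Bigl(1-\frac{t^2}4\Bigr)\ge\bigl(1+(4-\pi)t\bigr)\Bigl(1-\frac t{16}\Bigr)>1,
\]
a contradiction.

\smallskip
If $\delta>0$, Lemma~\ref{L2} gives $\|\Lo^{3K}\one\|_\infty\le\omega+O(p)$, so $\G<1$ for small $p$.

If $\lambda=\lambda_k$, let $B_i:=T_-^iT_+$ for $0\le i\le k-2$. These maps are linear by \eqref{arch}, and they do not decrease the norm. Since $B_{k-2}(a,b)=(\lambda a+b,a)$, we recover the cancellation rule of \cite[Proposition 1]{JRR09}:
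\begin{equation}\label{cancel}
T_-B_{k-2}=\mathrm{Id}.
\end{equation}
The vectors $u(j\theta)$, $0\le j\le k-1$, form a cycle of $T_-$. By \eqref{cancel}, every vector which can be reached from this cycle is the image of one of its points by a product of maps $B_i$. Its norm is therefore at least $1$, and $\G\ge1$. \qed

\section{The critical probability: proof of Theorem~\ref{T3}}\label{Sec:T3}

Let $\delta>0$. The sets $\{p:\G<1\}$ and $\{p:\G>1\}$ are open and nonempty. Suppose that
\begin{equation}\label{cross}
\G(\lambda,p)\ge1\ \text{ and }\ p'>p\quad\Longrightarrow\quad\G(\lambda,p')>1 .
\end{equation}
Then these sets are intervals separated by a single point $p_c$, at which $\G=1$. If moreover $\rho_s<1$ at $p_c$ for some $s\in(0,1)$, Proposition~\ref{P1} shows that the transition is sharp. We check these two properties in each case.

\subsection{Case of small $\lambda$}

By Theorem~\ref{T2} we may write $p=\frac12-\gamma\lambda$ with $0\le\gamma<1/(2\lambda)$. In this subsection we normalize $\nu_s$ by $\nu_s(r^s)=1$, and view it as a probability measure on the quarter circle $\{r=1\}$. As $\lambda\to0$, the maps $T_\pm$ tend to $S$ and $\rho_s\to1$. So every weak limit of $\nu_s$ is invariant under $S$.

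Call a function $f$ on $\mathbb R^2\setminus\{0\}$ \emph{admissible} if it is homogeneous of degree $s$, symmetric, even in each variable, and $C^2$ with locally Lipschitz second derivatives. In that case $f\circ T_\pm=f(a\pm\lambda b,b)$, and Taylor's formula gives, uniformly in $\gamma$,
\begin{equation}\label{taylor}
\lambda^{-2}(\rho_s-1)\,\nu_s(f)=\nu_s\bigl(\tfrac12b^2f_{aa}-2\gamma\,bf_a\bigr)+O(\lambda).
\end{equation}
The symmetrized form of the operator on the right is
\[
\A_\gamma f:=\tfrac14(b^2f_{aa}+a^2f_{bb})-\gamma(bf_a+af_b).
\]

\begin{Lemme}\label{L6}
The number $\gamma_*$ is well defined and exceeds $1/4$. There is a positive admissible function $h$ of degree $1$ such that $\A_{\gamma_*}h=0$. On $V$, the function $bh_a+ah_b$ is nonnegative, and it vanishes only on the axes.
\end{Lemme}

\begin{proof}
The solution of \eqref{ric} is positive on $(0,1]$. By comparison, $y(1)$ is a continuous, strictly increasing function of $\gamma$. It exceeds $1/2$ for large $\gamma$, because $y'\ge2\gamma t-y^2$. For $\gamma=1/4$, the function $t^2/(1+t^3)$ is a strict supersolution on $(0,1)$: this amounts to $2(1+t^4)>(1+t)(1+t^3)$. Hence $y(1)<1/2$ for $\gamma=1/4$.

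Take $\gamma=\gamma_*$ and $\varphi(t):=\exp\int_0^ty$. Set $h(a,b):=b\,\varphi(a/b)$ for $0\le a\le b$, and extend $h$ by symmetry. The conditions $y(0)=0$ and $y(1)=1/2$ say that the normal derivative of $h$ vanishes on the axes and on the diagonals, so $h$ is admissible. With $t=a/b\le1$, we have
\[
b^2h_{aa}+a^2h_{bb}=b(1+t^4)\varphi'',\qquad bh_a+ah_b=b\bigl((1-t^2)\varphi'+t\varphi\bigr),
\]
and the lemma follows.
\end{proof}

\textbf{Step 1: if $\lambda\to0$ and $\gamma\to\infty$, then eventually $\G<1$.}
Suppose that $\G\ge1$ along such a sequence, and set
\[
X:=2\gamma\,\nu(ab^3/r^3),\qquad Y:=2\gamma\,\nu(a^3b/r^3).
\]
With $f=r$, \eqref{taylor} reads
\[
0\le\lambda^{-2}(\G-1)=\tfrac12\nu(b^4/r^3)-(X+Y)+O(\lambda).
\]
So $\lambda^{-2}(\G-1)$ is bounded and $\nu(ab/r)\to0$. Thus $\nu$ tends to the measure with mass $1/2$ on each axis, and $X+Y\le\frac14+o(1)$.

Now take $f=a^2b^2/r^3$. The left side of \eqref{taylor} tends to $0$, while $\frac12\nu(b^2f_{aa})\to\frac12$ and $bf_a\le2ab^3/r^3$. Hence $X\ge\frac14-o(1)$, and $Y\to0$. On the other hand,
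\[
X\le\G X=2\gamma\,\nu\bigl(\Lo(ab^3/r^3)\bigr)\le C\gamma\,\nu\bigl(b(a+\lambda b)^3/r^3\bigr)\le C(Y+\gamma\lambda^3)\to0,
\]
a contradiction.

\smallskip
\textbf{Step 2: $\lambda\to0$ and $\gamma\to\gamma_0<\infty$.}
By \eqref{taylor} with $f=r^s$, the quantity $\lambda^{-2}(\rho_s-1)$ is bounded. Along a subsequence it tends to some $\Lambda$ with $|\Lambda|\le C(1+\gamma_0)$, and $\nu_s$ tends to some $\nu^*$. Then
\[
\Lambda\,\nu^*(f)=\nu^*(\A_{\gamma_0}f)\qquad\text{for all admissible }f.
\]
For $f=a^2b^2r^{s-4}$, the function $\A_{\gamma_0}f-\Lambda f$ has integral zero and equals $1/2$ on the axes. So $\nu^*(ab\ge\kappa)\ge\kappa$, with $\kappa>0$ uniform for bounded $\gamma_0$.

For $s=1$ and $f=h$, we get $\Lambda\nu^*(h)=(\gamma_*-\gamma_0)\,\nu^*(bh_a+ah_b)$. Hence $\Lambda$ has the sign of $\gamma_*-\gamma_0$, and
\begin{equation}\label{slope}
\Lambda\le-\kappa\eta\qquad\text{if }\gamma_0=\gamma_*+\eta,\quad0<\eta\le1 .
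\end{equation}
For $s=1/2$ and $\gamma_0=\gamma_*$, we use
\[
\A_{\gamma_*}(h^{1/2})=-\tfrac1{16}h^{-3/2}(b^2h_a^2+a^2h_b^2)
\]
and get $\Lambda<0$. So if $\lambda\to0$ and $\gamma\to\gamma_*$, then eventually $\rho_{1/2}<1$.

\smallskip
\textbf{Step 3: property \eqref{cross}.}
Consider $H:=\log\G$ as a function of $x:=\log(p/q)$. A word of length $n$ with $j$ plus signs has probability $e^{jx}(1+e^x)^{-n}$. So $H+\log(1+e^x)$ is convex, being a limit of maxima of convex functions. Since the second derivative of $\log(1+e^x)$ is at most $1/4$, the function $H+x^2/8$ is convex.

Suppose that, along a sequence $\lambda\to0$, there are $x_1<x_2$ with $H(x_1)\ge0\ge H(x_2)$. By Steps 1 and 2, both corresponding values of $\gamma$ tend to $\gamma_*$. Let $x_0<x_1$ correspond to $\gamma=\gamma_*+\eta$. We have $x=-4\gamma\lambda+O(\lambda^3)$ for bounded $\gamma$, so convexity gives
\[
H(x_0)\ge-\tfrac18(x_1-x_0)(x_2-x_0)=-(2\eta^2+o(1))\lambda^2 .
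\]
For small $\eta$ this contradicts \eqref{slope}.

Thus \eqref{cross} holds for small $\lambda$. By Steps 1 and 2, the value of $\gamma$ corresponding to $p_c$ tends to $\gamma_*$, and $\rho_{1/2}<1$ there. This proves (i).

\subsection{Case of $\lambda$ close to $2$}

Assume $\delta>60\,\theta\log(3/\theta)$, which forces $\lambda>1$. In Lemma~\ref{L2} we then have $\omega\ge5/6$ and $\omega^{1/(3K)}\le e^{-\delta\theta/60}$. A word $w$ of length $n$ with $j$ plus signs contains at most $j+1$ runs of minus signs, and each plus sign multiplies the norm by at most $2/\theta$. Hence
\begin{equation}\label{path}
\|T_wv\|\le(2/\theta)^j\,\omega^{(n-j)/(3K)-j-1}\,\|v\|\le2\,(3/\theta)^j\,e^{-\delta\theta n/60}\,\|v\|.
\end{equation}
By our assumption, the words with $j\le\theta^2n$ contribute an exponentially small amount to $\Lo^n\one$.

Let $p<p'\le\theta^2$. The function $\theta^2\log p+(1-\theta^2)\log(1-p)$ increases on $(0,\theta^2]$. So passing from $p$ to $p'$ multiplies the probability of each remaining word by at least $\xi^n$, for some $\xi>1$. If $\G(\lambda,p)\ge1$, it follows that $\G(\lambda,p')\ge\xi$. Since $\G>1$ on $[\theta^2/2,1)$ by Theorem~\ref{T2}, property \eqref{cross} holds, and $p_c<\theta^2/2$.

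Next, \eqref{path} gives $\rho_s\le e^{-s\delta\theta/60}\bigl(q+p(3/\theta)^s\bigr)$. At $p=p_c$, the right side equals $1$ for $s=0$ and has derivative $p\log(3/\theta)-\delta\theta/60<0$ there. So the transition is sharp.

\medskip
We now let $\lambda\to2$ with $\delta\ge\delta_0>0$; constants may depend on $\delta_0$. Put
\[
\Sigma(v):=\sum_{j\ge0}a(T_-^jv),\qquad \Sigma_0:=\Sigma(T_+(1,1))=\Sigma(1,1+\lambda).
\]
Since $a(v)\le\|v\|/\sin\theta$, \eqref{path} gives $\Sigma(v)\le C\theta^{-2}\|v\|$.

\begin{Lemme}\label{L7}
For each $\varepsilon\in(0,1)$ there is $C_\varepsilon$, independent of $\theta$, such that
\[
\theta^2\Bigl|\Sigma(T_+(a,b))-\frac{a+b}2\,\Sigma_0\Bigr|\le C\varepsilon(a+b)+C_\varepsilon|a-b| .
\]
\end{Lemme}

\begin{proof}
We may assume that $a+b=2$ and that $\eta:=|a-b|<\varepsilon^2$. Let $N_j,\phi_j$ be the norm and the phase of $T_-^jT_+(a,b)$, and let $N_j',\phi_j'$ be those of $T_-^jT_+(1,1)$. The norms are at most $2$, and $|N_0-N_0'|\le\eta$. Let $j_0$ be the first index at which one of the norms is below $\varepsilon$. By Lemma~\ref{L2}, $j_0\le C_\varepsilon/\theta$, and each orbit has at most $C_\varepsilon$ folds before $j_0$.

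For $j<j_0$, Lemma~\ref{L1} gives $|\sin(\phi_j-\phi'_j)|\le\eta\varepsilon^{-2}\sin\theta$. As $|\phi_j-\phi_j'|\le\pi-\theta$, this implies $|\phi_j-\phi_j'|\le\eta\varepsilon^{-2}\theta$. The function $\phi\mapsto\|T_-u(\phi)\|$ is at most $1$, equals $1$ outside the folding zone, and is $(\pi/\theta)$-Lipschitz by \eqref{fold}. So $|N_j-N_j'|$ changes only when one of the orbits folds, and then increases by at most $2\pi\eta\varepsilon^{-2}$. Thus $|N_j-N_j'|\le C_\varepsilon\eta$ for $j\le j_0$.

The terms of the two series are $N_j\sin\phi_j/\sin\theta$ and $N_j'\sin\phi_j'/\sin\theta$. Their sums over $j<j_0$ differ by at most $C_\varepsilon\eta\theta^{-2}$, and the two tails are at most $C(\varepsilon+C_\varepsilon\eta)\theta^{-2}$.
\end{proof}

Take $p=p_c<\theta^2/2$. Then $\G=1$, equality holds in \eqref{ren}, and we may rescale $\nu$ so that $\nu(a)=\nu(b)=1$. With $f=\|\cdot\|$, \eqref{ren} and \eqref{path} give
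\[
\nu(|a-b|)\le\nu(\|\cdot\|)\le Cp/\theta\le C\theta .
\]
With $f=a$, replacing $q^j$ by $1$ in \eqref{ren} makes an error of at most
\[
Cp^2\theta^{-1}\sum_jj\,e^{-\delta\theta j/60}\le C\theta .
\]
So $p\,\nu(\Sigma\circ T_+)=1+O(\theta)$. By Lemma~\ref{L7}, $|p\,\Sigma_0-1|\le C\varepsilon+C_\varepsilon\theta$ for every $\varepsilon$. Hence $p_c\Sigma_0\to1$.

Finally, let $\theta=\pi/(k+1/2)$ and $(\ell_1,\ell_2)=(1,1+\lambda)$. For $0\le j\le k$,
\[
\ell_{j+1}=\frac{\sin((j+1/2)\theta)}{\sin(\theta/2)},\qquad \ell_{k+1+j}=\frac{\sin(j\theta)}{\sin(\theta/2)} .
\]
Each of these two arches has a sum equivalent to $4/\theta^2$. Then $(\ell_{2k+1},\ell_{2k+2})=(1,1)$ has norm at most $\theta$, so the rest of the series is $O(1/\theta)$. Therefore $p_c\sim\theta^2/8\sim(2-\lambda)/8$. \qed

\section{Critical case for $\lambda=\lambda_k$: proof of Theorem~\ref{T4}}\label{Sec:T4}

\subsection{Order of $m_n$}
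Here $p=\sin^2(\theta/2)$. Let $D:=a+b$. By \eqref{arch}, \eqref{sum} and the symmetry $s_{k-j}=s_j$,
\[
\sum_{i=0}^{k-2}D\circ B_i=\cot^2(\theta/2)\,D=\frac qp\,D .
\]
Set $E_N:=\sum_{j=0}^{N-1}D\circ T_-^j$, so that $E_N\circ T_-=E_{N+1}-D$. By \eqref{cancel}, we have $E_N\circ T_+=\frac qpD+E_{N-k+1}$ for $N\ge k-1$. For smaller $N$, we have $E_N\circ T_+\le\frac qpD$. Hence $\Lo E_N\le E_{N+1}$ for all $N\ge1$, and
\begin{equation}\label{walk}
\Lo E_N=qE_{N+1}+pE_{N-k+1}\qquad(N\ge k-1).
\end{equation}
The inequality gives $m_{n+2}\le\Lo^nE_1\le E_{n+1}\le2(\ell_1+\dots+\ell_{n+2})$, which is the upper bound.

Consider the random walk started at $k-1$ whose steps are $+1$ with probability $q$ and $-(k-1)$ with probability $p$. Its drift is $1-kp>1-\pi^2/(4k)>0$. So there is $\varepsilon\in(0,1)$ such that, with positive probability, its position at each time $n$ is at least $\max(k-1,\varepsilon n)$. By \eqref{walk}, $\Lo^nE_{k-1}\ge\kappa E_{\lceil\varepsilon n\rceil}$ for $n\ge1$. Now $D$ is comparable to $\|\cdot\|$, which does not increase along $T_-$-orbits. Hence $E_{k-1}\le CD$ and $E_{\lceil\varepsilon n\rceil}\ge\kappa E_{n+3}$. With \eqref{mn} we conclude that
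\[
m_{n+3}\ge p\,\Lo^nD\ge\kappa E_{n+3}\ge\kappa(\ell_1+\dots+\ell_{n+3}).
\]

\subsection{Summability of $(\ell_n)$}
It remains to show that $\sum\ell_n<\infty$ for almost every $v=(a,b)$. We adapt the convergence half of Khinchin's theorem. Let $\mathcal P$ be the set of images of the two basis vectors by all finite products of the maps $B_i$. These maps have determinant $\pm1$. Their entries belong to $\{0\}\cup[1,\infty)$, and so do the coordinates of the vectors of $\mathcal P$.

We claim that $|P\wedge P'|\in\{0\}\cup[1,\infty)$ for $P,P'\in\mathcal P$. We may cancel the common initial factors of the two products. If one vector is then a basis vector, the claim is clear. Otherwise
\[
P=x\,u(i\theta)+y\,u((i+1)\theta),\qquad P'=x'u(i'\theta)+y'u((i'+1)\theta),
\]
with $i<i'$, say, and with coefficients in $\{0\}\cup[1,\infty)$. So $|P\wedge P'|$ is a sum of products of such coefficients and of numbers $s_j$, $0\le j\le k-1$. This proves the claim.

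Let $|\cdot|$ be the usual norm of $\mathbb R^2$. By the claim, the vectors of $\mathcal P$ with $|P|\le t$ have $O(t^2)$ directions. The unit vectors $v$ such that $|v\wedge P|<|P|^{-3/2}$ for some $P\in\mathcal P$ with $t/2\le|P|\le t$ thus form a set of measure $O(t^{-1/2})$. By the Borel--Cantelli lemma, for almost every $v$ there is $\kappa>0$ such that
\begin{equation}\label{dioph}
|v\wedge P|\ge\kappa|P|^{-3/2}\qquad\text{for all }P\in\mathcal P .
\end{equation}

Fix such a $v$. The cones $B_iV$ cover $V$, so we can write successively $v=B_{i_1}\cdots B_{i_j}z_j$ with $z_j=(x_j,y_j)\in V$. By \eqref{cancel}, $z_j=T_-^{n_j}v$ for some $n_j\le(k-1)j$. We have $v=x_jP+y_jP'$, where $P,P'\in\mathcal P$ and $|P\wedge P'|=1$.

If $x_j\ge y_j$, then $|P|\le|v|/x_j$, and \eqref{dioph} gives $y_j=|v\wedge P|\ge\kappa x_j^{3/2}$. The other case is symmetric. So $x_jy_j\ge\kappa\|z_j\|^{5/2}$ in both cases, and Lemma~\ref{L1} gives
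\[
\|z_{j-1}\|^2=\|z_j\|^2+2\lambda x_jy_j\ge\|z_j\|^2+\kappa\|z_j\|^{5/2}.
\]
Since $\|z_j\|$ is bounded, $\|z_j\|^{-1/2}$ increases at least by a fixed amount at each step. Thus $\|z_j\|=O(j^{-2})$, and $\ell_n=O(n^{-2})$. \qed

\section{Dependence on the parameters}\label{Sec:cor}

\begin{proof}[Proof of Corollary~\ref{C1}]
At least $\kappa/\sqrt p$ integers $k$ satisfy $5p\le(\pi/k)^2\le7p$. For such $k$ and small $p$, we have $p<(2-\lambda_k)/4$, so $m_n$ is bounded at $\lambda_k$ by \cite{JRR09}. At $\lambda=2\cos\frac\pi{k+1/2}$, which lies between $\lambda_k$ and $\lambda_{k+1}$, Theorem~\ref{T3} gives $p_c\sim\pi^2/(8k^2)$, so $p>p_c$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C2}]
Openness and continuity were proved in Section~\ref{Sec:T1}. The operator $\Lo$ on $C^{1/2}(I)$ is an affine function of $p$. By Proposition~\ref{P1}, $\G$ is a simple isolated eigenvalue when $\G>1$. It is therefore analytic in $p$, by the usual perturbation theory.

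Let $p\ge1/2$, and let $f$ be a seminorm on $\mathbb R^2$ depending only on $|a|$ and $|b|$. Such a function is nondecreasing in $|a|$ and in $|b|$. The formula
\[
\Lo f(a,b)=q\bigl[f(b,a+\lambda b)+f(b,a-\lambda b)\bigr]+(p-q)\,f(|b|,|a|+\lambda|b|)
\]
shows that $\Lo f$ is a seminorm of the same kind. It is nondecreasing in $\lambda$, because the bracket is an even convex function of $\lambda$. It is nondecreasing in $p$, because $f\circ T_+\ge f\circ T_-$. Starting from $f=|a|$, we see by induction that $m_n$ is nondecreasing in both parameters.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C3}]
For $\lambda$ close to $2$, Case 2 of Section~\ref{Sec:T2} gives $1\le\alpha<\G$, and clearly $\G\le3$. Since $\alpha-\alpha'\to2\sqrt{2p}$, \eqref{quad} gives $\G-\alpha\asymp\nu(\psi)/\nu(a)$. We estimate $\nu(\psi)$ by \eqref{ren}, in which equality holds.

Let $v=(a,b)$ and $\psi_j:=\psi(T_-^jT_+v)$. The phase of $T_+v$ is at most $\theta$, so $\psi_j=0$ for $j\le\pi/\theta-3$. By \eqref{fold}, $\psi_j\le\|T_+v\|\le a+b$ for all $j$. Now let $j\le K-1$ be the index of the first fold, and let $(x,y)$ be its image. Then $\psi_j=y$ and $\psi_{j+1}\ge x-2y$, so
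\[
3\psi_j+\psi_{j+1}\ge x+y\ge\|(x,-y)\|=\|T_+v\|\ge\tfrac12(a+b).
\]
It follows that $\sum_j(q/\G)^j\psi_j\asymp(q/\G)^{\pi/\theta}(a+b)$, whence $\G-\alpha\asymp(q/\G)^{\pi/\theta}$. This difference is exponentially small in $1/\theta$, so we may replace $\G$ by $\alpha$ on the right.
\end{proof}

\section{Open questions}\label{Sec:open}

\subsection{Critical probability}
We expect a sharp transition for every $\lambda<2$ other than the $\lambda_k$, at some $p_c(\lambda)<(2-\lambda)/4$. We have proved this full statement only for small $\lambda$; near $2$, Theorem~\ref{T3} gives the transition for most $\lambda$, together with an asymptotic formula. In general, we have not proved \eqref{cross}, nor that $\rho_s<1$ for some $s\in(0,1)$ when $\G=1$. The second property would replace the polynomial bound of Theorem~\ref{T1} by convergence. The difficulty is greatest near the $\lambda_k$, where the contraction of Lemma~\ref{L2} disappears.

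\subsection{Regularity}
For $\lambda<2$ other than the $\lambda_k$, we describe $\G$ by \eqref{CW} and \eqref{quad}, and we have no closed formula. Corollaries~\ref{C1} and~\ref{C3} suggest that there is no simple one. Is there an interval of $(0,2)$ on which $\lambda\mapsto\G(\lambda,p)$ is analytic and larger than $1$?

\end{document}
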